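# Alternating holomorphic curves in the 6-pseudosphere: rigidity from Stokes' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collier and Toulisse proved that equivariant alternating holomorphic curves in $\mathbf H^{4,2}$ are infinitesimally rigid. We give a short direct proof. The product of the two normal components of a deformation is a 1-form, and Stokes' theorem for this form forces both components to vanish. The proof uses no cyclic surfaces, Higgs bundles or Bochner formula, and it covers every deformation as a holomorphic curve. The Frenet equations on which it rests also give short proofs of their classification of these curves and their description of the moduli space.

## 1. Introduction

### 1.1 The theorems

Let $V$ be the space of imaginary split octonions. It carries the form $\langle u,v\rangle=\operatorname{Re}(uv)$, of signature $(4,3)$, and the product $u\times v=\operatorname{Im}(uv)$. Let $G=\mathsf G_2'$ be the group preserving both, with Lie algebra $\mathfrak g$. The quadric $\mathbf H=\mathbf H^{4,2}=\{p:\langle p,p\rangle=-1\}$ has the almost complex structure $J_p=p\times\cdot$.

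Let $S$ be a connected oriented surface. A *holomorphic curve* is an immersion $f:S\to\mathbf H$ with $f\times df=df\circ j$ for a complex structure $j$ compatible with the orientation. It is *alternating* if:

- its induced metric is positive definite;
- its second fundamental form is not identically zero, and takes values in a $J$-invariant, negative definite, rank two subbundle of the normal bundle.

An *equivariant* curve on $S$ is a representation $\rho:\pi_1S\to G$ together with a $\rho$-equivariant curve $f:\widetilde S\to\mathbf H$. Isomorphism classes are orbits of $G\times\mathrm{Diff}_0(S)$. Throughout, $\Sigma$ is a closed oriented surface of genus $g\ge2$, and $\mathcal H(\Sigma)$ is the set of classes of equivariant alternating curves on $\Sigma$.

Collier and Toulisse [CT] prove three main theorems.

**Theorem A.** *On any $S$, compact or not, the Frenet lift gives bijections between the isomorphism classes of equivariant alternating curves, of equivariant $\alpha_1$-cyclic surfaces, and of cyclic $G$-harmonic bundles of the form recalled in §4.3.*

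**Theorem B.** *The set $\mathcal H(\Sigma)$ is a complex analytic space on which the mapping class group acts holomorphically. Its projection to Teichmüller space is a holomorphic surjection with smooth fibres. Moreover $\mathcal H(\Sigma)=\coprod_{d=0}^{6g-6}\mathcal H_d(\Sigma)$, where $\mathcal H_d(\Sigma)$ has dimension $d+8g-8$ and its fibre over a Riemann surface $X$ is:*

- *for $g\le d\le 6g-6$, a holomorphic vector bundle of rank $2d-g+1$ over $\mathrm{Sym}^{6g-6-d}X$;*
- *for $0\le d\le g-1$, a bundle with fibre $(\mathbb C^{5g-5-d}\setminus\{0\})/\pm1$ over an $H^1(X,\mathbb Z_2)$-cover of $\mathrm{Sym}^{2d}X$.*

**Theorem C.** *Let $(\rho_t,f_t)$ be a smooth path of equivariant alternating curves on $\Sigma$. Suppose that $[\dot\rho_0]=0$ in the tangent space $H^1(\pi_1\Sigma,\mathfrak g_{\mathrm{Ad}\rho_0})$ to the character variety. Then at $t=0$ the path is tangent to the $G\times\mathrm{Diff}_0(\Sigma)$-orbit of $(\rho_0,f_0)$.*

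### 1.2 Earlier proofs

Labourie [L] proved rigidity for Hitchin representations, the case $d=6g-6$, by introducing cyclic surfaces. The proof in [CT] extends his method. It lifts the path to a homogeneous space of $G_{\mathbb C}$ and linearizes a Pfaffian system. It then derives a second order equation, applies the Bochner technique, and eliminates the components of the variation root by root.

There are three other treatments.

- Nie [N] combines the second variation of area with maximum principle estimates. He obtains rigidity as a minimal surface, under a hypothesis on divisors which for holomorphic curves leaves only the Hitchin case.
- Collier, Toulisse and Wentworth [CTW] construct a joint moduli space of stable Higgs bundles by gauge theory. Their Theorem G shows that the holonomy map on equivariant minimal surfaces is a symplectic immersion at the $k$-cyclic points, $k\ge3$, of an open stratum.
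- Li and Zhang [LZ] give a Lie-theoretic rigidity theorem for irreducible cyclic surfaces, for general semisimple groups and possibly noncompact surfaces.

The last two works are much more general than this note, which is specific to $\mathsf G_2'$.

### 1.3 What is new

The main contribution is a first order proof of the following strengthening of Theorem C.

**Theorem 1.** *Let $(\rho,f)$ be an equivariant alternating curve on $\Sigma$. Let $\xi:\widetilde\Sigma\to V$ be smooth, $\rho$-equivariant and orthogonal to $f$. Suppose that $\xi$ satisfies the linearized Cauchy–Riemann equation*
$$\xi\times df+f\times d\xi-d\xi\circ j\equiv0\pmod{\operatorname{im}df}.\tag{1}$$
*Then $\xi$ is tangent to $f$.*

Here $\xi$ need not come from a path of alternating curves, and nothing is assumed about how the Frenet splitting varies. The whole proof, starting from the octonion identities, is in §§2–3. Once the Frenet equations are written down, it uses only the second derivative test and Stokes' theorem.

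Sections 4 and 5 derive Theorems A and B from the same equations. For Theorem B, [CT] uses stability, the Hitchin–Simpson theorem and Simpson's relative moduli spaces. We replace these by one convex minimization and Riemann–Roch in families. This also shows that $\mathcal H(\Sigma)$ is smooth, which [CT] states in a remark without proof.

Several ingredients are familiar. The moving frames go back to Bryant [Br] for $S^6$, and the Toda equations in the split case to Baraglia [Ba]. The estimate in §3 is a scalar instance of the maximum principle arguments of Dai–Li [DL] and Nie [N]. The variational method of §5 follows Miyatake [M]. We prove everything that we use from these sources.

## 2. The Frenet equations

### 2.1 Linear algebra

We use two standard properties of the octonions. First, $\Omega(u,v,w)=\langle u\times v,w\rangle$ is alternating. Second, polarizing $u(uw)=(uu)w$ gives
$$u\times(v\times w)+v\times(u\times w)=2\langle u,v\rangle w-\langle u,w\rangle v-\langle v,w\rangle u.\tag{2}$$
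Extend all operations complex multilinearly.

For $p\in\mathbf H$, let $W=W_p$ be the $i$-eigenspace of $p\times\cdot$, so that $V_{\mathbb C}=\mathbb Cp\oplus W\oplus\overline W$. The space $W$ is isotropic, and $\langle u,\bar v\rangle$ is a Hermitian form of signature $(2,1)$ on it.

For $a,b\perp p$, identity (2) gives
$$p\times(a\times b)=-a\times(p\times b)-\langle a,b\rangle p.$$
Let $u,v\in W$. The case $(a,b)=(u,v)$, and the sum of the cases $(u,\bar v)$ and $(\bar v,u)$, give respectively
$$u\times v\in\overline W,\qquad u\times\bar v=-i\langle u,\bar v\rangle p.\tag{3}$$

Let $T,N,B$ be a Hermitian-orthogonal basis of $W$ such that
$$h=\langle T,\bar T\rangle,\qquad n=-\langle N,\bar N\rangle,\qquad k=\langle B,\bar B\rangle$$
are positive. By (2) and (3), $T\times(\bar T\times\bar N)=2h\bar N$. So $T\times N$ is a nonzero element of $\overline W$ orthogonal to $T$ and $N$, and therefore $\Omega(T,N,B)\ne0$.

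Rescale $N$ so that $\Omega(T,N,B)=2i$. We then call $(p,T,N,B)$ a *frame*. In a frame,
$$T\times N=\frac{2i}{k}\bar B,\qquad T\times B=\frac{2i}{n}\bar N,\qquad N\times B=\frac{2i}{h}\bar T,\qquad hnk=2.\tag{4}$$
The three products are checked by pairing with $T,N,B$. Substituting them into $T\times(\bar T\times\bar N)=2h\bar N$ gives the last equation.

Finally, let $p$ and $u\in W_p$ depend on parameters, and let a prime denote any derivative. Differentiate $p\times u=iu$ and pair with $v\in W_p$. Since $\langle p\times u',v\rangle=-i\langle u',v\rangle$, we obtain
$$\langle u',v\rangle=\tfrac1{2i}\,\Omega(p',u,v).\tag{5}$$

### 2.2 The frame of a curve

Let $(\rho,f)$ be an equivariant alternating curve on $S$, and let $z$ be a local holomorphic coordinate. Then $T=f_z$ lies in $W=W_f$. Let $\mathcal N\subset W$ be the $(1,0)$-part of the negative definite subbundle, and let $\mathcal B$ be the Hermitian complement of $\mathbb CT\oplus\mathcal N$ in $W$.

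Orthogonal projection of the trivial connection makes $\mathcal B$ a holomorphic line bundle. Choose a nonvanishing local holomorphic section $B$, so that $\langle B_{\bar z},\bar B\rangle=0$. Let $N$ be the section of $\mathcal N$ for which $(f,T,N,B)$ is a frame.

**Proposition 2.** *There are holomorphic functions $\beta\not\equiv0$ and $\delta$ such that*
$$\begin{aligned}
T_z&=(\log h)_z\,T+\beta N, & T_{\bar z}&=hf,\\
N_z&=(\log n)_z\,N+\delta B+\bar B/k,\qquad & N_{\bar z}&=\bar\beta\,(n/h)\,T,\\
B_z&=(\log k)_z\,B+\bar N/n, & B_{\bar z}&=\bar\delta\,(k/n)\,N.
\end{aligned}\tag{6}$$
*Moreover,*
$$(\log h)_{z\bar z}=h-\frac{2|\beta|^2}{h^2k},\qquad(\log k)_{z\bar z}=\frac h2\big(|\delta|^2k^2-1\big).\tag{7}$$

*Proof.* For a section $u$ of $W$, equations (3), (5) and $\langle u,f\rangle=0$ give
$$u_z\equiv\tfrac1{2i}\,T\times u,\qquad u_{\bar z}\equiv\langle u,\bar T\rangle f\pmod W.$$
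With (4), this gives all components of (6) outside $W$.

Since $T_{\bar z}=f_{z\bar z}$ is real, it equals $hf$. Applying $\partial_{\bar z}$ to $\Omega(T,N,B)=2i$ then shows that $N_{\bar z}$ has no $N$-component.

Since $f$ is alternating, $T_z=aT+\beta N$ for some functions $a,\beta$. Equality of the mixed derivatives of $T$ reads
$$a_{\bar z}T+ahf+\beta_{\bar z}N+\beta N_{\bar z}=h_zf+hT.$$
Thus $a=(\log h)_z$ and $\beta$ is holomorphic. As the second fundamental form is not identically zero, $\beta$ has isolated zeros. The same equation now shows that $N_{\bar z}$ has no $B$-component.

Let $\delta$ be the $B$-coefficient of $N_z$. For each pair $u,v\in\{T,N,B\}$ we now know either the $v$-coefficient of $u_z$ or the $u$-coefficient of $v_{\bar z}$. The identity
$$\langle u,\bar v\rangle_z=\langle u_z,\bar v\rangle+\langle u,\overline{v_{\bar z}}\rangle$$
gives the other one. This proves (6).

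From (6) we compute
$$\begin{aligned}
(T_z)_{\bar z}-(T_{\bar z})_z&=\Big[(\log h)_{z\bar z}-h+|\beta|^2\frac nh\Big]T+\beta_{\bar z}N,\\
(B_z)_{\bar z}-(B_{\bar z})_z&=\Big[(\log k)_{z\bar z}+\frac1{nk}-|\delta|^2\frac kn\Big]B-\overline{\delta_{\bar z}}\,\frac kn\,N.
\end{aligned}\tag{8}$$
Both left sides vanish. Hence $\delta$ is holomorphic, and (7) follows from $hnk=2$. ∎

Since $\beta$ has isolated zeros, $f$ determines $\mathcal N$ and $\mathcal B$. These bundles therefore descend to the Riemann surface $X=(S,j)$. If we replace $z$ by $w$ and $B$ by $\lambda B$, and put $\mu=dz/dw$, then
$$\begin{aligned}(T,N,B)&\mapsto(\mu T,\ \lambda^{-1}\mu^{-1}N,\ \lambda B),\\ (h,k,\beta,\delta)&\mapsto(|\mu|^2h,\ |\lambda|^2k,\ \lambda\mu^3\beta,\ \lambda^{-2}\delta).\end{aligned}\tag{9}$$
Write $K$ for the canonical bundle of $X$. Then $h$ and $k$ are metrics on $K^{-1}$ and $\mathcal B$, while $\beta\in H^0(K^3\mathcal B^{-1})$ and $\delta\in H^0(\mathcal B^2)$.

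## 3. Rigidity

**Proof of Theorem 1.** By (9), $|\delta|k$ is a function on $\Sigma$. If $\delta\not\equiv0$, then $\log|\delta|$ is harmonic near a maximum point of this function, so $(\log k)_{z\bar z}\le0$ at that point. By (7), we have in all cases
$$|\delta|k\le1\quad\text{on }\Sigma.\tag{10}$$

Consider the two normal components of $\xi$,
$$x=\langle\xi,N/n\rangle,\qquad y=\langle\xi,B/k\rangle.$$
Evaluate (1) on $\partial_z$ and pair with $v=N$ or $v=B$, both of which are orthogonal to $\operatorname{im}df$. As in (5), this gives $\langle\xi_z,v\rangle=\frac1{2i}\langle\xi,T\times v\rangle$. Since $\xi$ is real, (4) turns this into
$$\langle\xi_z,N\rangle=\bar y,\qquad\langle\xi_z,B\rangle=\bar x.$$
By (6), $(N/n)_z=(\delta B+\bar B/k)/n$ and $(B/k)_z=\bar N/(nk)$. Therefore
$$x_z=\frac{2\bar y+\delta k\,y}{n},\qquad y_z=\frac{2\bar x}{k}.$$
With (10), this yields
$$\operatorname{Re}\,(xy)_z=\frac{2|x|^2}{k}+\frac{2|y|^2+\operatorname{Re}(\delta k\,y^2)}{n}\ \ge\ \frac{2|x|^2}{k}+\frac{|y|^2}{n}.$$

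Under (9), $xy$ is multiplied by $\bar\mu$. As $\xi$ is equivariant, $xy\,d\bar z$ is thus a 1-form on $\Sigma$. Stokes' theorem gives
$$0=\operatorname{Re}\int_\Sigma i\,d(xy\,d\bar z)\ \ge\ \int_\Sigma\Big(\frac{2|x|^2}{k}+\frac{|y|^2}{n}\Big)\,i\,dz\wedge d\bar z.$$
Hence $x=y=0$. The real vector $\xi$ is then orthogonal to $f,N,\bar N,B,\bar B$, so it is tangent to $f$. ∎

**Proof of Theorem C.** The hypothesis provides $Y\in\mathfrak g$ with
$$\dot\rho_0(\gamma)=Y\rho_0(\gamma)-\rho_0(\gamma)Y\qquad\text{for all }\gamma\in\pi_1\Sigma.$$
Differentiating the equivariance of $f_t$ shows that $\xi=\dot f_0-Yf_0$ is $\rho_0$-equivariant.

The field $\xi$ is the velocity at $t=0$ of the path of holomorphic curves $e^{-tY}f_t$. So it is orthogonal to $f_0$. Differentiating the Cauchy–Riemann equation shows that the left side of (1) equals $df_0\circ\frac{d}{dt}\big|_{0}\,j_t$, so (1) holds.

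By Theorem 1, $\xi=df_0(v)$ for a vector field $v$, which descends to $\Sigma$ by equivariance. Thus $(\dot\rho_0,\dot f_0)$ is the tangent vector to the orbit generated by $(Y,v)$. ∎

Only $f_0$ had to be alternating in this argument.

## 4. Proof of Theorem A

By *Toda data* on $S$ we mean a tuple $(X,\mathcal B,\beta,\delta,h,k)$ of objects as at the end of §2, with $\beta\not\equiv0$, satisfying (7). We always put $n=2/(hk)$. We show that each of the three kinds of object in Theorem A amounts to Toda data. All the constructions commute with diffeomorphisms of $S$.

### 4.1 Curves

A frame gives a *unit frame*
$$(p,e_1,e_2,e_3)=(p,\ T/\sqrt h,\ N/\sqrt n,\ B/\sqrt k).$$
By (3) and (4), all unit frames, together with their conjugates, have the same inner products and multiplication table. So $G$ acts simply transitively on them. Fix one. Let $\mathsf T\subset G$ be the torus acting by $e_r\mapsto t_re_r$, where $|t_r|=1$ and $t_1t_2t_3=1$, and let $\mathfrak t$ be its Lie algebra.

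An element $Y\in\mathfrak{so}(V)$ is freely specified by the vector $Yp\in p^\perp$, its block $Y_W\in\mathfrak u(W)$, and the 2-form $\langle Y\cdot,\cdot\rangle$ on $W$. It lies in $\mathfrak g$ if and only if
$$\operatorname{tr}Y_W=0,\qquad\langle Yu,v\rangle=\tfrac1{2i}\Omega(Yp,u,v)\quad(u,v\in W).\tag{11}$$
Indeed, these conditions are necessary by the invariance of $\Omega$ and by (5), and they define a space of dimension $6+8=\dim\mathfrak g$.

Define three endomorphisms of $V_{\mathbb C}$, which vanish on the basis vectors not listed:
$$\begin{aligned}
E_1&:\ p\mapsto e_1,\quad\bar e_1\mapsto p,\quad e_2\mapsto\bar e_3/\sqrt2,\quad e_3\mapsto\bar e_2/\sqrt2,\\
E_2&:\ e_1\mapsto e_2,\quad\bar e_2\mapsto\bar e_1,\\
E_3&:\ e_2\mapsto e_3,\quad\bar e_3\mapsto\bar e_2.
\end{aligned}$$
They are skew. Since $\Omega(e_1,e_2,e_3)=i\sqrt2$, the real part of any complex multiple of $E_r$ satisfies (11). Hence $E_r\in\mathfrak g_{\mathbb C}$.

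Now take Toda data. Put $\mathcal W=K^{-1}\oplus K\mathcal B^{-1}\oplus\mathcal B$. The bundle $\mathbb C\oplus\mathcal W\oplus\overline{\mathcal W}$ has a real structure and local sections $f=1$, $T=\partial_z$, $N=dz\otimes B^{-1}$ and $B$. Give it the bilinear form and product for which these sections are a frame. Its real fibres are then copies of $V$.

The equations $f_z=T$ and (6) define a real connection $D$ on this bundle. It is globally defined, because its diagonal terms are Chern connections and its other terms are tensors by (9). In the unit frame its connection form is
$$A+\phi+\bar\phi,\qquad\phi=\Big(\sqrt h\,E_1+\beta\sqrt{n/h}\,E_2+\delta\sqrt{k/n}\,E_3\Big)dz.\tag{12}$$
Here $A$ is diagonal, and it takes values in $\mathfrak t$ because $hnk$ is constant.

So $D$ is a $G$-connection, and its curvature acts by derivations. By (7) and (8), the curvature kills $T$ and $B$, hence also $\bar T$ and $\bar B$. These generate the fibre under $\times$, so $D$ is flat.

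In a parallel trivialization over $\widetilde S$, which is unique up to $G$, the section $f$ becomes an equivariant map to $\mathbf H$. By $f_z=T$ and (6), it is an alternating curve with the given data. This construction is inverse to that of §2.2. Thus **classes of equivariant alternating curves correspond bijectively to classes of Toda data.**

### 4.2 Cyclic surfaces

Let $\epsilon_r$ be the weight of $\mathsf T$ on $e_r$, and take the simple roots $\alpha_1=-\epsilon_1$ and $\alpha_2=\epsilon_1-\epsilon_2$. Then $E_1,E_2,E_3$ are root vectors for $-\alpha_1$, $-\alpha_2$ and the highest root $3\alpha_1+2\alpha_2$.

In these terms, an *$\alpha_1$-cyclic surface* of [CT] is a map to $G_{\mathbb C}/\mathsf T$ whose local lifts $F$ satisfy
$$F^{-1}dF=A+\phi+\bar\phi,\qquad\phi=(\phi_1E_1+\phi_2E_2+\phi_3E_3)\,dz,$$
for a complex structure compatible with the orientation. Here $A$ is $\mathfrak t$-valued, $\phi_1$ vanishes nowhere, and $\phi_2\not\equiv0$. Since $F^{-1}dF$ is real, a translate of the surface lies in $G/\mathsf T$, and this translate is unique up to $G$.

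The unit frame of an alternating curve, taken modulo $\mathsf T$, is its *Frenet lift*. By (12) it is $\alpha_1$-cyclic.

Conversely, view a local lift of an $\alpha_1$-cyclic surface in $G/\mathsf T$ as a moving unit frame $(f,e_1,e_2,e_3)$. Then
$$f_z=\phi_1e_1,\qquad de_1\equiv\phi_2\,e_2\,dz\pmod{f,\ e_1}.$$
So $f$ is an alternating curve with $\mathcal N=\mathbb Ce_2$, and the given surface is its Frenet lift. Both constructions preserve equivariance and commute with $G$.

### 4.3 Harmonic bundles

The Higgs bundles in Theorem A are
$$\mathcal E=\mathcal B\oplus\mathcal BK^{-1}\oplus K\oplus\mathcal O\oplus K^{-1}\oplus K\mathcal B^{-1}\oplus\mathcal B^{-1}.$$
Let $s_{-3},\dots,s_3$ be the local basis induced by $z$ and $B$. The Higgs field $\Phi$ is $dz$ times the sum of the arrows
$$s_{-3}\xrightarrow{1}s_{-2}\xrightarrow{\beta}s_{-1}\xrightarrow{1}s_0\xrightarrow{1}s_1\xrightarrow{\beta}s_2\xrightarrow{1}s_3,\qquad s_2\xrightarrow{\delta}s_{-3},\qquad s_3\xrightarrow{\delta}s_{-2},$$
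with $\beta\not\equiv0$. The bilinear form and the product have constant coefficients. We normalize them to be those of the basis
$$(s_{-3},\dots,s_3)=(B,\ \bar N/n,\ \bar T/h,\ f,\ T,\ N,\ \bar B/k),\tag{13}$$
which by (3) and (4) do not depend on $h$ or $k$. The first and last arrows of the chain are then $-\frac i2\,s_1\times\cdot$, which is the meaning of their label $-\frac i2$ in [CT].

A *cyclic $G$-metric* is a Hermitian metric with two properties:

- The summand $\mathcal B\oplus\mathcal B^{-1}$ and the other five summands are mutually orthogonal.
- It equals $\langle s,\sigma s'\rangle$ on the odd summands and $-\langle s,\sigma s'\rangle$ on the even ones, for an antilinear involution $\sigma$ preserving parity and the product.

It is *harmonic* if $\nabla+\Phi+\Phi^*$ is flat, where $\nabla$ is its Chern connection.

For a cyclic $G$-metric, orthogonality makes $\sigma s_r$ a multiple of $s_{-r}$ for $|r|\le2$. The same holds for $|r|=3$, since $s_1\times s_2=2is_3$ and $s_{-1}\times s_{-2}=-is_{-3}$. As $\sigma^2=1$, the metric has the form
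$$\operatorname{diag}(k,\ n^{-1},\ h^{-1},\ 1,\ h,\ n,\ k^{-1}).$$
Applying $\sigma$ to $s_1\times s_2=2is_3$ gives $hnk=2$. Conversely, any $h$ and $k$ define a cyclic $G$-metric through (13).

Under (13), the diagonal terms of $D$ are $\nabla$, its other $dz$-terms are $\Phi$, and its other $d\bar z$-terms are $\Phi^*$. So the metric is harmonic exactly when $D$ is flat, that is, when (7) holds.

Finally, an isomorphism of cyclic harmonic bundles preserves the cyclic splitting, the product and $\Phi$. It therefore fixes $s_0$ and $s_{\pm1}$, and is induced by a unitary isomorphism of the bundles $\mathcal B$ matching $\beta$ and $\delta$. So classes of these harmonic bundles are also classes of Toda data. This proves Theorem A. ∎

## 5. Proof of Theorem B

### 5.1 Solving the Toda equations

**Proposition 3.** *Let $X$ be closed of genus $g\ge2$, and let $\deg\mathcal B=d$. Let $0\neq\beta\in H^0(K^3\mathcal B^{-1})$ and $\delta\in H^0(\mathcal B^2)$. Then (7) has a solution if and only if $\delta\ne0$ or $d\ge g$. The solution is unique.*

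*Proof.* Put $c=d/(g-1)$. Choose constant curvature metrics $h_0$ on $K^{-1}$ and $k_0$ on $\mathcal B$, with
$$(\log h_0)_{z\bar z}=h_0,\qquad(\log k_0)_{z\bar z}=-\tfrac c2h_0.$$
Give $X$ the metric $4h_0|dz|^2$, whose Laplacian is $\Delta=h_0^{-1}\partial_z\partial_{\bar z}$. Write $h=h_0e^u$ and $k=k_0e^v$, and set
$$(\ell_1,\ell_2,\ell_3)=(u,\ -2u-v,\ u+2v),\qquad(a_1,a_2,a_3)=\Big(\frac32,\ \frac{2|\beta|^2}{h_0^3k_0},\ \frac{|\delta|^2k_0^2}{2}\Big).$$
Then (7) is equivalent to
$$\begin{aligned}
\Delta(2u+v)&=a_1e^{\ell_1}-2a_2e^{\ell_2}+a_3e^{\ell_3}+\tfrac c2-2,\\
\Delta(u+2v)&=-a_2e^{\ell_2}+2a_3e^{\ell_3}+c-1.
\end{aligned}\tag{14}$$
If $\delta=0$, integrating the second equation gives $c>1$. This proves necessity.

For any constant $m$, put $(m_1,m_2,m_3)=(\frac32c+3m,\ c-1+2m,\ m)$. Then (14) is the Euler–Lagrange system of
$$I(u,v)=\int_X\Big(|\nabla u|^2+\nabla u\cdot\nabla v+|\nabla v|^2+\sum_{r=1}^3\big(a_re^{\ell_r}-m_r\ell_r\big)\Big).$$
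This functional is strictly convex, because $a_1,a_2>0$ almost everywhere and $\ell_1,\ell_2$ determine $u,v$. This proves uniqueness.

For existence, if $\delta\ne0$ then $c\ge0$, and we take $m=1$. If $\delta=0$ and $c>1$, we take $m=0$, and the third summand disappears. In each summand that is present, $m_r>0$. Also $\log a_r$ is integrable, since holomorphic sections vanish to finite order.

Apply the inequality $e^s-m_rs\ge m_r|s|-C$ with $s=\ell_r+\log a_r$. It gives
$$a_re^{\ell_r}-m_r\ell_r\ \ge\ m_r|\ell_r|-2m_r|\log a_r|-C.$$
So $I$ is bounded below, and it controls the $L^1$-norms of $u,v$ and the $L^2$-norms of their gradients. By the Poincaré inequality, a minimizing sequence is bounded in $W^{1,2}$. A subsequence converges weakly and almost everywhere. Its limit is a minimizer, by Fatou's lemma and weak lower semicontinuity of the gradient term.

On a closed surface, $e^w\in L^q$ for every $w\in W^{1,2}$ and every $q<\infty$ (Trudinger's inequality, [A, Ch. 2]). So the minimizer solves (14) weakly, with right sides in every $L^q$. It is smooth by elliptic regularity. ∎

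### 5.2 The moduli space

Let $\mathcal T$ be the Teichmüller space of $\Sigma$, and recall that $\mathrm{Diff}_0(\Sigma)$ acts freely on complex structures. By §4.1 and Proposition 3, a point of $\mathcal H(\Sigma)$ is a point $X\in\mathcal T$ together with an isomorphism class of triples $(\mathcal B,\beta,\delta)$ such that
$$\beta\ne0,\qquad\text{and}\qquad\delta\ne0\ \text{ if }\ d=\deg\mathcal B<g.$$
These conditions force $0\le d\le6g-6$. Let $\mathcal H_d(\Sigma)$ be the part of degree $d$. As in [CT], the complex structure comes from these holomorphic data.

We use two standard facts.

- The universal curve over $\mathcal T$ has relative symmetric products $\mathcal S^r$ and relative Picard varieties $\mathcal P^r$. These are complex manifolds submersing onto $\mathcal T$. The first carries a universal divisor, and the second locally carries a universal line bundle [ACG, Ch. XXI].
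- Given a holomorphic family of compact curves and line bundles over a manifold, with $h^0$ constant, the spaces $H^0$ form a holomorphic vector bundle (Grauert's theorem, [GR, Ch. 10]).

**The case $g\le d\le6g-6$.** Let $Z$ be the divisor of $\beta$. The pair $(\mathcal B,\beta)$ is uniquely isomorphic to $K^3(-Z)$ with the canonical section of $\mathcal O(Z)$. Then $\delta$ is an arbitrary section of $K^6(-2Z)$. This bundle has degree $2d>2g-2$, so $h^0=2d-g+1$. Thus $\mathcal H_d(\Sigma)$ is the total space of a holomorphic vector bundle of that rank over $\mathcal S^{6g-6-d}$.

**The case $0\le d\le g-1$.** Now let $Z$ be the divisor of $\delta$. The isomorphism class of $(\mathcal B,\delta)$ amounts to $Z$ and a square root of $\mathcal O(Z)$. These classes form the pullback $\widehat{\mathcal S}\to\mathcal S^{2d}$ of the squaring map $\mathcal P^d\to\mathcal P^{2d}$, which is an $H^1(\Sigma,\mathbb Z_2)$-cover.

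Locally on $\widehat{\mathcal S}$, choose a holomorphic family of bundles $\mathcal B$ and a nonvanishing holomorphic section $\delta$ of the line bundle $H^0(\mathcal B^2(-Z))$. Then $\beta$ ranges over the nonzero vectors of the vector bundle $H^0(K^3\mathcal B^{-1})$. Its rank is $5g-5-d$, since $6g-6-d>2g-2$.

Any two choices of $(\mathcal B,\delta)$ are locally isomorphic, by an isomorphism that is unique up to sign. So the quotients by the free action $\beta\mapsto-\beta$ glue. This makes $\mathcal H_d(\Sigma)$ a holomorphic bundle over $\widehat{\mathcal S}$ with fibre $(\mathbb C^{5g-5-d}\setminus\{0\})/\pm1$.

In both cases $\mathcal H_d(\Sigma)$ is a complex manifold, and its projection to $\mathcal T$ is a surjective holomorphic submersion with the stated fibres. These have dimension $5g-5+d$, so $\mathcal H_d(\Sigma)$ has dimension $8g-8+d$. The mapping class group acts holomorphically on the universal curve, and both constructions are natural. It therefore acts holomorphically on $\mathcal H(\Sigma)$. This proves Theorem B. ∎
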